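\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\nC}{\mathbf{C}}
\newcommand{\nP}{\mathbf{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sQ}{\mathscr{Q}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{On the gonality conjecture in degree at least $2g+1$}
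\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weight-one syzygies of a line bundle of large degree on a curve of genus $g$ determine the gonality $k$ of the curve. Niu--Park found all exceptions of degree at least $2g+k-2$. We treat all degrees at least $\max\{2g+1,\,g+10k\}$, and show that on an arbitrary curve every exception in this range is accounted for by a family of moving divisors. For $g\geq 10k$ this covers every line bundle of degree at least $2g+1$. An example of genus $7$ shows that the statement is false if one assumes only that the degree is at least $2g+1$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent All varieties are defined over $\nC$. Let $C$ be a smooth projective curve of genus $g\geq 2$ and gonality $k$, with canonical bundle $K$. We write tensor products of line bundles on $C$ additively, and put $r(A)=h^0(A)-1$. A line bundle $L$ of degree $d\geq 2g+1$ embeds $C$ as a projectively normal curve in $\nP^r$, where $r=d-g$. The minimal free resolution of its coordinate ring over $S=\Sym H^0(L)$ has length $r-1$, and its $p$-th term is $\bigoplus_q K_{p,q}(C;L)\otimes S(-p-q)$. If $M_L$ is the kernel of $H^0(L)\otimes\sO_C\to L$, then
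$$
K_{p,1}(C;L)=H^0(\wedge^pM_L\otimes L)/\wedge^{p+1}H^0(L).
$$

The nonvanishing theorem of Green--Lazarsfeld \cite[Appendix]{Gr84} says that if $r(A)\geq 1$ and $r(L-A)\geq 1$, then
\begin{equation}\label{eq:GL}
K_{p,1}(C;L)\neq 0\quad\text{for } 1\leq p\leq r(A)+r(L-A)-1.
\end{equation}
A pencil of degree $k$ gives nonvanishing up to $r-k$. The gonality conjecture \cite{GL86} predicts that for large $d$
\begin{equation}\label{eq:GC}
K_{p,1}(C;L)\neq 0\Longleftrightarrow 1\leq p\leq r-k.
\end{equation}
Ein--Lazarsfeld \cite{EL15} proved this for $d\gg0$, and Rathmann \cite{Ra16} for $d\geq 4g-3$. Duncan--Niu--Park \cite{DNP23} reached $d\geq 4g-4$ with two exceptions. For general $k$-gonal curves of genus at least $4$, Farkas--Kemeny \cite{FK19} obtained $d\geq 2g+k-1$. The strongest earlier result is due to Niu--Park \cite[Theorem 1.1]{NP24}: if $d\geq 2g+k-2$, then \eqref{eq:GC} holds unless $L-K$ is a pencil of degree $k$ or embeds $C$ as a plane curve, and in these cases the last nonzero group is $K_{r-k+1,1}(C;L)$. The recent computations of Betti numbers in \cite{LLP26} concern general curves of large degree.

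Below degree $2g+k-2$ exceptions are plentiful. By \eqref{eq:GL}, the statement \eqref{eq:GC} fails whenever $L-A$ is special for some $A\in W^1_k(C)$. There are also many line bundles $L$ on which a \emph{rigid} divisor of degree less than $k$ fails to impose independent conditions. For $d=2g$ such secant divisors are known to produce extra syzygies on curves of odd genus and maximal gonality (see \cite[Introduction]{FK19}). Our main result says that in a wide range only moving divisors matter.

\begin{theorem}\label{main}
Let $C$ be a smooth projective curve of genus $g\geq2$ and gonality $k$, and let $L$ be a line bundle of degree
$$
d\geq\max\{2g+1,\ g+10k\}.
$$
If $K_{p,1}(C;L)\neq0$ for some $p>r-k$, then there is an irreducible subvariety $\Gamma\subseteq\Pic^e(C)$, with $e\leq p+1$, whose general member $A$ satisfies
$$
h^0(A)\geq 2,\qquad h^1(L-A)\geq 1,\qquad \dim\Gamma+r(A)+r(L-A)-1\geq p.
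$$
\end{theorem}

When $\Gamma$ is a point, the last inequality is exactly the condition in \eqref{eq:GL}. The degree bound is smaller than that of \cite{NP24} as soon as $k\geq4$ and $g\geq 9k+3$, and it equals $2g+1$ when $g\geq10k$.

Recall from \cite{Ap05} that $C$ has \emph{linear growth} if $\dim W^1_{k+w}(C)\leq w$ for $0\leq w\leq g-2k+2$.

\begin{corollary}\label{cor}
Let $C$ and $L$ be as in Theorem \ref{main}.
\begin{enumerate}
\item On every curve, $K_{p,1}(C;L)=0$ for $p>r-k+3+4k^2/g$.
\item If $C$ has linear growth, then $K_{p,1}(C;L)=0$ for $p\geq r-k+2$. Moreover, the locus in $\Pic^d(C)$ where \eqref{eq:GC} fails has dimension exactly $2g+k-2-d$, and is empty if this number is negative.
\item Suppose in addition that for $1\leq w\leq k$ the base point free pencils of degree $k+w$ form a family of dimension less than $w$. Then \eqref{eq:GC} fails if and only if $h^1(L-A)\neq0$ for some $A\in W^1_k(C)$.
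\end{enumerate}
\end{corollary}

The hypothesis in (3) is modelled on the bpf-linear growth condition of \cite{FK19}. One would like to have Theorem \ref{main} for all curves under the single assumption $d\geq 2g+1$. This is false.

\begin{proposition}\label{example}
There are a curve $C$ of genus $7$ and gonality $5$ and a line bundle $L$ of degree $15$, so that $r-k=3$, with $\dim K_{4,1}(C;L)\geq3$ and $h^1(L-A)=0$ for every $A\in W^1_5(C)$.
\end{proposition}

We do not claim that the constant $10$ is optimal. We also do not know whether $\Gamma$ can always be taken to be a point in the range of Theorem \ref{main}.

Like \cite{Vo02,EL15,Ra16,DNP23}, the proof takes place on symmetric products of $C$, and we use the device of \cite{NP24} of computing cohomology on a product of symmetric products through both projections. A syzygy in $K_{p,1}(C;L)$ yields a cohomology class of high degree on the space of linear relations among $p+1$ points of $C\subseteq\nP^r$. This space can have large nonreduced components coming from rigid secant divisors. We filter its structure sheaf by the number of points actually involved in a relation, in the spirit of the filtration of Feigin--Stoyanovsky \cite{FS94}. An induction over normal cones shows that the part involving many points has no cohomology in the relevant degree. On the remaining part only moving divisors contribute.

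\section{Preliminaries}

\noindent Let $C_t$ be the $t$-th symmetric product, $\sigma\colon C_t\times C_u\to C_{t+u}$ the addition map, and $D_{t,u}\subseteq C_t\times C_u$ the divisor of pairs with a common point. For a line bundle $B$ on $C$, let $E_{t,B}$ be the tautological bundle with fiber $H^0(B|_T)$ at $T$. Its determinant is $N_{t,B}=S_{t,B}(-\delta_t)$, where $S_{t,B}$ is the descent of $B^{\boxtimes t}$. One has $N_{t,K}=\omega_{C_t}$ and $\sigma^*N_{t+u,B}=(N_{t,B}\boxtimes N_{u,B})(-D_{t,u})$; see \cite{ENP20,NP24}.

For an effective divisor $Z$ of degree $z\leq t$, we write $\sF|_Z$ for the pullback of $\sF$ by $C_{t-z}\to C_t$, $T\mapsto Z+T$. Thus $S_{t,B}|_Z=S_{t-z,B}$ and $N_{t,B}|_Z=N_{t-z,B-Z}$, and $E_{t,B}|_Z$ is an extension of a trivial bundle by $E_{t-z,B-Z}$. If $\mathbf R^\pm=R\pr_{1*}((\sO_{C_t}\boxtimes B)(\pm D_{t,1}))$, then the K\"unneth formula on $C_t\times C^u$ gives
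\begin{equation}\label{eq:kunneth}
R\pr_{1*}\big((\sO\boxtimes N_{u,B})(\pm D_{t,u})\big)=\wedge^u\mathbf R^\pm,\qquad
R\pr_{1*}\big((\sO\boxtimes S_{u,B})(\pm D_{t,u})\big)=S^u\mathbf R^\pm .
\end{equation}
Powers of complexes obey the usual sign rule. For instance, $H^e(C_u,N_{u,B})=\wedge^{u-e}H^0(B)\otimes S^eH^1(B)$.

\begin{definition}
For a bounded complex $\sF$ of coherent sheaves on $C_t$, let $\gap(\sF)$ be the least integer $i$ with $H^{t-i}(C_t,\sF)\neq0$, or $\infty$ if there is none.
\end{definition}

\begin{lemma}\label{lem:points}
Let $\sF$ be a vector bundle on $C_t$. If $\gap(\sF\otimes E_{t,B_1}\otimes\cdots\otimes E_{t,B_n})\leq i$, then $\gap(\sF|_Z)\leq i$ for some effective divisor $Z$ of degree at most $n$.
\end{lemma}

\begin{proof}
For $n\geq1$, write the bundle as $E_{t,B_1}\otimes\sG=\sigma_*(\pr_2^*B_1\otimes\sigma^*\sG)$ with $\sigma\colon C_{t-1}\times C\to C_t$. The Leray spectral sequence for $\pr_2$ gives a point $x$ with $\gap(\sG|_x)\leq i$. Filter each $E_{t,B_l}|_x$ as above and use induction on $n$.
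\end{proof}

The case $t=2$ of the next lemma corresponds to the bound for Gaussian maps in \cite{BEL91}.

\begin{lemma}\label{lem:gauss}
If $t>i\geq0$ and $\deg M\geq 3g-3+2t+i$, then $\gap(S_{t,M}(-3\delta_t))>i$.
\end{lemma}

\begin{proof}
First let $t=i+1$. Take $\theta\in\Pic^{g-1}(C)$ general and put $M_1=M-2\theta$. This is a general line bundle of degree at least $g-2+3t$. Since $\theta$ has no cohomology, \eqref{eq:kunneth} gives $R\pr_{1*}((\sO\boxtimes S_{t,\theta})(-D_{t,t}))=N_{t,\theta}[-t]$. As $S_{t,M}(-3\delta_t)=N_{t,M_1}\otimes N_{t,\theta}^{\otimes 2}$, its $H^q$ is $H^{q+2t}$ of a line bundle on $C_t\times C_t\times C_t$ whose restriction to $C_t\times\{(Z,Z')\}$ is $N_{t,M_1-Z-Z'}$.

The higher direct images on the last two factors lie in degrees at most $t$, and are supported where $K-M_1+Z+Z'$ is effective. This class has degree $e\leq g-t$, and a general fiber of the difference map $C_{2t}\times C_e\to\Pic(C)$ has dimension at most $t$. So these supports have dimension at most $t$. Hence $H^{q+2t}=0$ for $q>0$.

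For $t>i+1$, use the sequence
$$
0\longrightarrow S_{t,M}(-3\delta_t)\longrightarrow S_{t,M+x}(-3\delta_t)\longrightarrow S_{t-1,M-2x}(-3\delta_{t-1})\longrightarrow0 .
$$
By induction on $t$, the first map is injective on $H^q$ for $q\geq t-i$. Repeat with $M+x,M+2x,\dots$ and apply Serre vanishing.
\end{proof}

By the residue pairing, the fiber of $E_{t,B}^\vee$ at $T$ is the space of principal parts $f$ of $K-B$ with poles bounded by $T$. Let $T_f\leq T$ be the actual pole divisor of $f$.

\begin{definition}
Let $J^\lambda(B)=\bigoplus_nJ^\lambda_n(B)\subseteq\Sym E_{t,B}$ be the ideal of the reduced locus $\{\deg T_f<\lambda\}$ in the total space of $E_{t,B}^\vee$. It is the unit ideal for $\lambda\leq0$. Let $\pi\colon P_t(B)\to C_t$ be the projective bundle of pairs $(T,[f])$, and let $\sJ^\lambda$ be the ideal sheaf defined by $J^\lambda(B)$.

Let $\sK$ be the Koszul complex of $H^0(B)\otimes\sO(-1)\to\sO$ on $P_t(B)$, placed in degrees $\leq0$. Its zero locus is denoted by $R_t(B)$, and $R_t^\circ(B)\subseteq R_t(B)$ is the open subset where $T_f=T$. For $y\in R^\circ_t(B)$ put
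$$
\kappa(y)=t-\dim_yR_t^\circ(B).
$$
\end{definition}

Thus $R_t(B)$ parametrizes the linear relations among $t$ points in the system $|B|$. By Serre duality, $(T,[f])\in R_t(B)$ if and only if $f$ is the principal part of a global section of $K-B+T$.

We use the following local model. Choose a holomorphic function $z$ embedding a neighborhood of the support of a given divisor in $\nC$, and trivialize $K-B$ there. The total space of $E^\vee_{t,B}$ becomes an open subset of the affine space $\mathbf A_t$ of pairs of polynomials $(Q,T)$, with $T$ monic of degree $t$ and $\deg Q<t$. Here
$$
f=Q/T=\sum_{l\geq0}\mu_lz^{-l-1},\qquad T_f=T/\gcd(Q,T).
$$
By Kronecker's theorem the Hankel matrix $(\mu_{a+b})$ has rank $\deg T_f$.

\begin{lemma}\label{lem:filtration}
For $0\leq\ell\leq t$, pullback along $\sigma\colon C_\ell\times C_{t-\ell}\to C_t$ gives
$$
J^\ell_n(B)/J^{\ell+1}_n(B)\cong\sigma_*\pr_1^*\big(S_{\ell,B}(-2\delta_\ell)\otimes S^{n-\ell}E_{\ell,B}\big),
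$$
compatibly with the module structures. Consequently the local cohomology sheaves along the zero section satisfy $\mathscr H^e_{0}(J^\lambda(B))_n=0$ for $e+n>\max\{\lambda,0\}$.
\end{lemma}

\begin{proof}
The locus $\{\deg T_f\leq\ell\}$ is the image of the finite map $((Q_0,T_0),T')\mapsto(Q_0T',T_0T')$, where $(Q_0,T_0)\in\mathbf A_\ell$ and $T'$ is monic of degree $t-\ell$. Pullback embeds $J^\ell/J^{\ell+1}$ in the ideal generated by the resultant of $Q_0$ and $T_0$.

For $\alpha_0<\dots<\alpha_{\ell-1}$, the minor $\det(\mu_{\alpha_a+b})_{0\leq a,b<\ell}$ lies in $J^\ell$. Writing $f=\sum c_i/(z-x_i)$, one sees that it pulls back, up to sign, to the resultant times a Schur polynomial in the roots of $T_0$. These Schur polynomials span all polynomials in the coefficients of $T_0$. Moreover $T'$ and $Q_0$ are polynomial in $T_0$, $T$ and $Q$. So the image is the whole ideal of the resultant. Globally, the resultant is the determinant $N_{\ell,\sO}\otimes N_{\ell,B}\to S^\ell E_{\ell,B}$ of the multiplication $E_{\ell,\sO}\otimes E_{\ell,B}\to E_{\ell,B}$. This proves the formula.

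It follows that $J^\ell/J^{\ell+1}$ has local cohomology only for $e=\ell$ and $n\leq0$. The algebra $\Sym E_{t,B}$ has local cohomology only for $e=t$ and $n\leq-t$. The last assertion follows from the long exact sequences.
\end{proof}

\begin{lemma}\label{lem:strata}
Let $\sF$ be a vector bundle on $C_t$. Suppose that $\gap\big(R\pi_*(\sJ^\lambda\otimes\sK(n))\otimes\sF\big)\leq i$. Then there are $1\leq s\leq t$, a point $y=(T_0,[f])\in R_s^\circ(B)$, and $n'\geq0$ such that $\kappa(y)\leq i$ and, on $C_{t-s}$,
$$
\gap\big(J^{\lambda-s}_{n'}(B-2T_0)\otimes\sF|_{T_0}\big)\leq i-\kappa(y).
$$
\end{lemma}

\begin{proof}
We first describe the stratum $\Sigma_s=\{\deg T_f=s\}\subseteq P_t(B)$. In the local model it lies in the open set where $\det(\mu_{a+b})_{0\leq a,b<s}\neq0$. On this set there is a unique $(Q_0,T_0)\in\mathbf A_s$ with $T_0f-Q_0=O(z^{-s-1})$, namely the Pad\'e approximant, and $Q_0,T_0$ are coprime. Write $Q_0T_1-Q_1T_0=1$ with $\deg T_1<s$, and set
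$$
Q'=QT_0-Q_0T,\qquad T'=QT_1-Q_1T.
$$
Then $(Q',T')\in\mathbf A_{t-s}$. Conversely $T=T_0T'-T_1Q'$ and $Q=Q_0T'-Q_1Q'$. So our open set is the product of the set of coprime pairs in $\mathbf A_s$ with $\mathbf A_{t-s}$, and $\gcd(Q,T)=\gcd(Q',T')$.

Hence $\Sigma_s=\{Q'=0\}$ is isomorphic to $P^\circ_s\times C_{t-s}$, where $P_s^\circ\subseteq P_s(B)$ is defined by $T_f=T$. The ideal $J^\lambda$ becomes the ideal $J^{\lambda-s}$ of the factor $\mathbf A_{t-s}$. We have $f=Q_0/T_0+Q'/(T_0T)$. So differentiation of $f$ identifies the normal space of $\Sigma_s$ at $(T_0+T',f)$ with the principal parts bounded by $2T_0+T'$, modulo those bounded by $2T_0$. This identification does not depend on coordinates, and its target is the fiber of $E^\vee_{t-s,B-2T_0}$ at $T'$. Therefore, if $I$ is the ideal of $\Sigma_s$, then
$$
\sG_{n'}=(\sJ^\lambda\cap I^{n'})/(\sJ^\lambda\cap I^{n'+1})
$$
is a vector bundle on $\Sigma_s$ which restricts to $J^{\lambda-s}_{n'}(B-2T_0)$ on $\{(T_0,[f])\}\times C_{t-s}$.

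By Serre duality, $\operatorname{Ext}^{-q}(\sJ^\lambda\otimes\sK(n)\otimes\pi^*\sF,\omega^\bullet)\neq0$ for some $q\geq t-i$, where $\omega^\bullet$ is the dualizing complex. So the corresponding group with supports in some stratum $\Sigma_s$ is nonzero. By the Artin--Rees lemma, this group is the direct limit of the groups obtained by replacing $\sJ^\lambda$ with $\sJ^\lambda/(\sJ^\lambda\cap I^{n'})$, on an open set in which $\Sigma_s$ is closed. Hence some $\sG_{n'}$ contributes. The restriction of $\sK(n)$ to $\Sigma_s$ is pulled back from $P_s^\circ$. Duality for the proper map $\pr_1\colon\Sigma_s\to P^\circ_s$ now gives
$$
\operatorname{Ext}^{-q}_{P_s^\circ}\big(\sK(n)\otimes R\pr_{1*}(\sG_{n'}\otimes\pi^*\sF),\ \omega^\bullet\big)\neq0 .
$$
Thus for some $c$, the $c$-th cohomology sheaf of the first argument has support of dimension at least $q-c$. This support lies in $R_s^\circ(B)$. Take a point $y=(T_0,[f])$ on a component of it of maximal dimension. Then $s-\kappa(y)\geq q-c$. By base change, $J^{\lambda-s}_{n'}(B-2T_0)\otimes\sF|_{T_0}$ has nonzero cohomology in some degree at least $c\geq(t-s)-(i-\kappa(y))$. This is the required inequality, and it forces $\kappa(y)\leq i$.
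\end{proof}

We next bound the strata that can occur. Part (2) below is an analogue of the bound $t/2$ for abelian subvarieties of $W_t(C)$ in \cite{DF93}.

\begin{lemma}\label{lem:half}
\begin{enumerate}
\item For $y=(T,[f])\in R_t^\circ(B)$ one has $h^0(B-2T)\geq h^0(B)-t-\kappa(y)+1$.
\item Let $Y\subseteq R^\circ_t(B)$ be irreducible, with $H^0(B-2T)\neq0$ on $Y$. Then the image of $Y$ in $C_t$ has dimension at most $t/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $Q$ and $T$ are coprime, differentiation of $Q/T$ identifies the tangent space of $P_t(B)$ at $y$ with the principal parts bounded by $2T$, modulo $f$. Tangent vectors to $R_t^\circ(B)$ annihilate $H^0(B)$. So $t-\kappa(y)\leq 2t-1-h^0(B)+h^0(B-2T)$.

(2) Near a general point $y_0\in Y$ write $T=\sum n_ix_i(y)$ with distinct points $x_i(y)$. We may assume that every subset of the differentials $dx_i$ has constant rank. Fix $0\neq\omega\in H^0(B-2T(y_0))$. Let $I_1=\{i: n_i\geq2\}$. For $e\geq2$, let $I_e$ be the set of $i$ such that $n_i=1$ and $\omega$ vanishes to order $e$ at $x_i(y_0)$.

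Let $Y_e$ be the submanifold through $y_0$ on which the $x_i$ with $i\in I_1\cup\dots\cup I_{e-1}$ are constant. On $Y_e$ these points contribute nothing to the identity $\sum_i\operatorname{Res}_{x_i(y)}(f_y\omega)=0$. The terms of order $e$ at $y_0$ therefore give
$$
\sum_{i\in I_e}c_i\,(dx_i)^e=0\quad\text{on }T_{y_0}Y_e,\qquad\text{with all }c_i\neq0 .
$$
Let $b$ be the rank of these $dx_i$ on $T_{y_0}Y_e$, and choose $b$ independent ones. The first partial derivatives of the sum of the corresponding terms span a space of dimension $b$. Those of the sum of the other terms span a space of dimension at most $|I_e|-b$. So $b\leq|I_e|/2$. Summing over $e$, the rank of all the $dx_i$ is at most $|I_1|+\sum_{e\geq2}|I_e|/2\leq t/2$.
\end{proof}

For any line bundle $N$ put $\Cliff(N)=\deg N-2r(N)$. Then $\Cliff(K-N)=\Cliff(N)$. We use Castelnuovo's bound \cite[Chapter III]{ACGH85} in the following form: a birationally very ample $g^\rho_e$ with $\rho\geq2$ forces
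\begin{equation}\label{eq:cast}
g\leq\sum_{l\geq1}\max\{0,\ e-1-l(\rho-1)\}\leq\frac{e^2}{2(\rho-1)}.
\end{equation}

\begin{lemma}\label{lem:cliff}
Assume $g\geq6k$. If $N$ is effective, $\Cliff(N)\leq2k-7$ and $h^1(N)\geq2k$, then $\deg N\leq2\Cliff(N)+2$.
\end{lemma}

\begin{proof}
Put $\gamma=\Cliff(N)\geq0$ and $\rho=r(N)$, and suppose that $2\rho\geq\gamma+3$. Let $|N|$ map $C$ with degree $b$ onto a curve of degree $e$ and geometric genus $h$. Then $be\leq2\rho+\gamma<4\rho$, so $b\leq3$.

If $b\geq2$, then $e<2\rho$, and Clifford's theorem gives $e\geq\rho+h$. Also $k\leq b(h+3)/2$. For $b=2$ we get $\gamma\geq2h\geq2k-6$, a contradiction. For $b=3$ we get $\gamma\geq\rho+3h\geq\rho+2k-9$. Hence $\rho\leq\min\{2,\gamma\}$, which contradicts $2\rho\geq\gamma+3$.

If $b=1$, then \eqref{eq:cast} gives $g\leq\rho+2\gamma+1+\max\{0,\gamma+2-\rho\}$. So either $g\leq3\gamma+3<6k$, or $h^1(N)=g-\gamma-\rho\leq\gamma+1<2k$. Both are excluded.
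\end{proof}

\begin{lemma}\label{lem:level}
Assume $g\geq9k+3$ and $\deg(K-B)\leq4k$. Let $y=(T,[f])\in R^\circ_t(B)$, and put $\kappa=\kappa(y)$ and $\gamma=\Cliff(B)+2\kappa-2$. If $\kappa\leq k$, $h^0(B)\geq t+\kappa$ and $\gamma\leq2k-7$, then
$$
\Cliff(B-2T)\leq\gamma\quad\text{and}\quad\deg(K-B)+2t\leq2\gamma+2 .
$$
\end{lemma}

\begin{proof}
The first inequality restates Lemma \ref{lem:half}(1). For the second we may move $y$ to a general point of a component of dimension $t-\kappa$. By Lemma \ref{lem:half}, the image of this component in $C_t$ has dimension at most $t/2$. So $T$ carries at least $t/2-\kappa+1$ independent relations. Since $h^0(B)\geq g-1-4k$, this gives
$$
h^0(B-T)\geq h^0(B)-t/2-\kappa+1\geq(h^0(B)-\kappa)/2+1\geq2k .
$$
The first of these inequalities says that $\Cliff(B-T)\leq\gamma$. Lemma \ref{lem:cliff} yields $\deg(K-B+T)\leq4k$. By Lemma \ref{lem:half}(1) we then have $h^0(B-2T)\geq g-\deg(K-B+T)-\kappa\geq2k$. So Lemma \ref{lem:cliff} also applies to $K-B+2T$, and gives the result.
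\end{proof}

\section{Proofs of Main Results}

\noindent For $d\geq2g+k-2$, Theorem \ref{main} and Corollary \ref{cor} follow from the theorem of Niu--Park quoted in the introduction, with $\Gamma=\{L-K\}$ in the exceptional cases. Until the proof of Proposition \ref{example} we therefore assume that
\begin{equation}\label{eq:standing}
3\leq m:=d-2g+2\leq k-1,\qquad g+m\geq10k+2,\qquad\text{and hence } g\geq9k+3 .
\end{equation}

The first step reduces the cohomology of arbitrarily high symmetric powers to that of low ones.

\begin{proposition}\label{prop:reduction}
Let $\sF$ be a vector bundle on $C_t$, let $B$ be a line bundle on $C$, and let $i\geq0$ and $c$ be integers with
$$
0\leq\deg(K-B)\leq4k,\qquad h^0(B)\geq t+i,\qquad\Cliff(B)+2i\leq c\leq2k-5 .
$$
Suppose that $\gap(J^\lambda_n(B)\otimes\sF)\leq i$ for some $n$. Then there are an effective divisor $Z$ of degree $z\leq t$ and integers $i',n'\geq0$ such that
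$$
\gap\big(J^{\lambda-z}_{n'}(B-2Z)\otimes\sF|_Z\big)\leq i',\qquad n'\leq\max\{\lambda-z,0\}+i',
$$
and either $(z,i')=(0,i)$ or $\deg(K-B)+2z+4i'\leq2c-2$.
\end{proposition}

\begin{proof}
We use induction on $t$. Take $n$ minimal, and put $\lambda_+=\max\{\lambda,0\}$. If $n\leq\lambda_++i$, which is automatic for $t=0$, take $Z=0$.

Otherwise consider the Koszul complex
$$
\sC\colon\quad\cdots\longrightarrow\wedge^2H^0(B)\otimes J^\lambda_{n-2}(B)\longrightarrow H^0(B)\otimes J^\lambda_{n-1}(B)\longrightarrow J^\lambda_n(B),
$$
which ends in degree $0$. Minimality of $n$ gives $\gap(\sC\otimes\sF)\leq i$. The fiber of the natural map $\sC\to R\pi_*(\sJ^\lambda\otimes\sK(n))$ is built from the sheaves $\wedge^lH^0(B)\otimes\mathscr H^e_0(J^\lambda(B))_{n-l}$, placed in degree $e-l$. By Lemma \ref{lem:filtration} it lies in degrees at most $\lambda_+-n<-i$. Hence the hypothesis of Lemma \ref{lem:strata} holds.

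Let $y=(T_0,[f])\in R^\circ_s(B)$ be the resulting point, and put $B_1=B-2T_0$ and $i_1=i-\kappa(y)\geq0$. Since $\Cliff(B)\geq0$, we have $\kappa(y)\leq i\leq k$. Lemmas \ref{lem:half}(1) and \ref{lem:level} give
$$
h^0(B_1)\geq(t-s)+i_1,\qquad\Cliff(B_1)+2i_1\leq c-2,\qquad\deg(K-B_1)+4i_1\leq2c-2 .
$$
Apply the induction hypothesis to $(t-s,B_1,\lambda-s,\sF|_{T_0},i_1,c)$, and add $T_0$ to the divisor it provides.
\end{proof}

Now fix $1\leq j\leq k-1$ and put
$$
p=r-j,\qquad a=p+1,\qquad\nu=a-j=g+m-1-2j>8j .
$$
Since $H^0(K-L)=0$, the set $R_\ell(L)$ consists of the pairs $(D,G)$ with $D\in C_\ell$ and $G\in|K-L+D|$. Such a pair lies in $R^\circ_\ell(L)$ exactly when $D$ and $G$ are disjoint. Let $R^1_\ell\subseteq R_\ell(L)$ be the closed subset where $h^0(D)\geq2$. With the convention $\dim\emptyset=-\infty$, we will show that $K_{p,1}(C;L)=0$ provided
\begin{equation}\label{eq:H}
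\dim R^1_\ell<\ell-j\quad\text{for all }\ell\leq a .
\end{equation}

Let $Y\subseteq R^\circ_\ell(L)$ be irreducible of dimension at least $\ell-j$, with $\ell\leq a$. Lemma \ref{lem:half}(1) gives $H^0(L-2D)\neq0$ on $Y$. If $f$ is the rational section of $K-L$ with divisor $G-D$, then $1/f$ defines a relation for $2K-L$ with pole divisor $G$, and $2K-L-2G=L-2D$. Applying Lemma \ref{lem:half}(2) to $L$ and to $2K-L$, we find that on $Y$
\begin{equation}\label{eq:two}
\dim\{D\}\leq\ell/2\qquad\text{and}\qquad\dim\{G\}\leq(\ell-m)/2 .
\end{equation}

\begin{proposition}\label{prop:vanishing}
If \eqref{eq:H} holds, then $H^\nu\big(P_a(L),\sJ^{3j}\otimes\sK(j)\otimes\pi^*N_{a,K}\big)=0$.
\end{proposition}

\begin{proof}
Suppose not. Lemma \ref{lem:strata} with $i=j$ gives a point $(D,G)\in R^\circ_s(L)$ lying on a component of dimension $s-\kappa$, with $\kappa\leq j$. By \eqref{eq:H}, a general point of this component has $h^0(D)=1$, so it is determined by $G$. Thus \eqref{eq:two} gives $s\leq2\kappa-m$.

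As $\Cliff(L)=2-m$, Lemma \ref{lem:half}(1) gives
$$
h^0(L-2D)\geq(a-s)+(j-\kappa),\qquad\Cliff(L-2D)\leq2\kappa-m.
$$
Also $0\leq\deg(K-L+2D)=2s-m\leq4k$. So Proposition \ref{prop:reduction} applies with $B=L-2D$, $i=j-\kappa$ and $c=2j-m$. Adding $D$ to the divisor it provides, we obtain $Z_1$ of degree $z_1$ and integers $i_1,n\geq0$ with
\begin{equation}\label{eq:first}
\gap\big(J^{3j-z_1}_n(L-2Z_1)\otimes N_{a-z_1,F}\big)\leq i_1,\qquad n\leq3j-z_1+i_1,\qquad z_1+2i_1\leq2j-3,
\end{equation}
where $F=K-Z_1$. For the last inequality, the two alternatives of the proposition bound $z_1+2i_1$ by $2j-m$ and by $2j-1-m/2$ respectively.

By Lemma \ref{lem:filtration}, the first inequality in \eqref{eq:first} holds for one of the graded pieces. So there is $\ell$ with $3j-z_1\leq\ell\leq n$ and the following property. Put $u=a-z_1-\ell$ and
$$
\sF=S_{\ell,K+L-3Z_1}(-3\delta_\ell)\otimes S^{n-\ell}E_{\ell,L-2Z_1}.
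$$
Then $(\sF\boxtimes N_{u,F})(-D_{\ell,u})$ has nonzero cohomology in some degree at least $\ell+u-i_1$. By \eqref{eq:kunneth}, its direct image on $C_\ell$ is filtered with pieces $\sF\otimes S^eE_{\ell,F}[-e]\otimes\wedge^{u-e}R\Gamma(F)$. These lie in degrees at most $u$. Hence $\gap(\sF\otimes S^eE_{\ell,F})\leq i_1$ for some $e$.

We have $\Cliff(F)\leq z_1$ and $h^0(F)\geq g-z_1\geq\ell+i_1$. Apply Proposition \ref{prop:reduction} again, with $B=F$, $\lambda=0$ and $c=z_1+2i_1$. We obtain $Z_2$ of degree $z_2$ and integers $0\leq n_2\leq i_2$ with
$$
\gap\big(\sF|_{Z_2}\otimes S^{n_2}E_{\ell-z_2,F-2Z_2}\big)\leq i_2,\qquad z_2+2i_2\leq z_1/2+2i_1 .
$$
Symmetric powers are direct summands of tensor powers. So Lemma \ref{lem:points} yields a divisor $Z\geq Z_2$, of degree $z\leq z_2+n_2+n-\ell$, such that
\begin{equation}\label{eq:last}
\gap\big(S_{\ell-z,M}(-3\delta_{\ell-z})\big)\leq i_2,\qquad\text{where }M=K+L-3Z_1-3Z .
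\end{equation}

We have $z+i_2\leq z_1/2+2i_1+n-\ell$ and $n-\ell\leq i_1$. Together with \eqref{eq:first} this gives
$$
\ell-z-i_2\geq3j-\tfrac32(z_1+2i_1)>0
$$
and
$$
\deg M-\big(3g-3+2(\ell-z)+i_2\big)=g+m-1-3z_1-z-i_2-2\ell\geq g+m-1-6j-\tfrac32z_1-4i_1 .
$$
The right side is at least $g+m-10j+5>0$. Thus \eqref{eq:last} contradicts Lemma \ref{lem:gauss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that \eqref{eq:H} holds. Put $V=H^0(L)$, and consider on $C_t$ the complex
$$
\sC_t\colon\quad\wedge^jV\otimes\sO\longrightarrow\wedge^{j-1}V\otimes E_{t,L}\longrightarrow\cdots\longrightarrow S^jE_{t,L}
$$
in degrees $-j,\dots,0$. The natural map $\sC_t\to R\pi_*\sK(j)$ and the quotient by $\sJ^{3j}$ induce maps $\mathbf X_t\to\mathbf Y_t\to\overline{\mathbf Y}_t$, where
$$
\mathbf X_t=R\Gamma(\sC_t\otimes N_{t,K}),\quad
\mathbf Y_t=R\Gamma(\sK(j)\otimes\pi^*N_{t,K}),\quad
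\overline{\mathbf Y}_t=R\Gamma\big((\sO/\sJ^{3j})\otimes\sK(j)\otimes\pi^*N_{t,K}\big).
$$
On $C_{a-1}\times C$ we have the restriction $\sigma^*E_{a,L}\to E_{a-1,L}\boxtimes\sO_C$ and the inclusion $\sigma^*N_{a,K}\subseteq N_{a-1,K}\boxtimes K$. Composing with the trace $R\Gamma(K)\to\nC[-1]$, we obtain compatible maps
$$
\rho\colon\mathbf X_a\to\mathbf X_{a-1}[-1],\qquad
\rho\colon\mathbf Y_a\to\mathbf Y_{a-1}[-1],\qquad
\rho\colon\overline{\mathbf Y}_a\to\overline{\mathbf Y}_{a-1}[-1].
$$

These maps respect the filtrations by the ideals $J^\ell$. Let $\ell<a$ and $u=a-\ell$. By Lemma \ref{lem:filtration}, the map on the $\ell$-th graded piece is induced by a map of perfect complexes on $C_\ell$,
$$
R\pr_{1*}\big((\sO\boxtimes N_{u,K})(-D_{\ell,u})\big)\longrightarrow R\pr_{1*}\big((\sO\boxtimes N_{u-1,K})(-D_{\ell,u-1})\big)[-1].
$$
Let $\sQ_\ell$ be the fiber of this map. At $D\in C_\ell$, the induced map in degree $e$ is, up to a nonzero scalar, the contraction
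$$
\wedge^{u-e}H^0(K-D)\otimes S^eH^1(K-D)\longrightarrow\wedge^{u-e}H^0(K-D)\otimes S^{e-1}H^1(K-D)
$$
with the surjection $H^1(K-D)\to H^1(K)$. It is always surjective, and it is bijective for $e\geq1$ if $h^0(D)=1$. Therefore $\sQ_\ell$ lies in degrees at most $a-\ell$, and its cohomology sheaves of positive degree are supported where $h^0(D)\geq2$.

\smallskip
\noindent\emph{Claim 1. The map $\rho\colon H^\nu(\mathbf X_a)\to H^{\nu-1}(\mathbf X_{a-1})$ is surjective.}

Only the pieces with $\ell\leq j$ occur in the terms of $\sC_a$ and $\sC_{a-1}$. Since $j<k$, the complexes $\sQ_\ell$ for these $\ell$ lie in degrees at most $0$. So the fiber of $\rho$ has no cohomology above degree $j$, and $j<\nu$.

\smallskip
\noindent\emph{Claim 2. The map $\rho\colon H^\nu(\mathbf Y_a)\to H^{\nu-1}(\mathbf Y_{a-1})$ is injective.}

By Proposition \ref{prop:vanishing}, $H^\nu(\mathbf Y_a)$ injects into $H^\nu(\overline{\mathbf Y}_a)$. So it suffices to show that the fiber of $\rho$ on $\overline{\mathbf Y}_a$ has no $H^\nu$. This fiber is filtered, and its pieces are the cohomology of line bundle twists of $\sK\otimes\pi^*\sQ_\ell$ on $P_\ell(L)$, for $1\leq\ell<3j$. The cohomology sheaves of degree at most $0$ contribute in degrees at most $2\ell-1<\nu$. The others are supported on $R^1_\ell$. They contribute in degrees at most $\dim R^1_\ell+a-\ell$, which is less than $\nu$ by \eqref{eq:H}.

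\smallskip
\noindent\emph{Claim 3. The kernel of $H^\nu(\mathbf X_a)\to H^\nu(\mathbf Y_a)$ has dimension at most $\dim\wedge^aV$.}

As $\dim V=a+j$, the only negative twist in $\sK(j)$ with a nonzero direct image is the last term $\sO(-a)$. So the cone of $\sC_a\to R\pi_*\sK(j)$ is $N_{a,L}^{-1}[j+1]$. The kernel is thus a quotient of $H^a(N_{a,K}\otimes N_{a,L}^{-1})=\wedge^aV^\vee$.

\smallskip
\noindent\emph{Claim 4. The kernel of $H^{\nu-1}(\mathbf X_p)\to H^{\nu-1}(\mathbf Y_p)$ has dimension at least $h^0(\wedge^jM_L^\vee)$.}

The dual map is $H^j((R\pi_*\sK(j))^\vee)\to H^j(C_p,\sC_p^\vee)$. The complex $R\pi_*\sK(j)$ is acyclic at a general $D\in C_p$. So classes in the image vanish in the top cohomology $\wedge^jH^0(L-D)^\vee$ of the fiber of $\sC_p^\vee$ at such a $D$.

Let $0\neq\alpha\in H^0(\wedge^jM_L^\vee)=H^j(C,\sC_1^\vee)$. Pull it back to $C_{p-1}\times C$, apply the dual of $\sigma^*\sC_p\to\sO\boxtimes\sC_1$, and then apply the trace $\sigma_*\sO\to\sO$. This gives a class in $H^j(C_p,\sC_p^\vee)$ whose value at a general $D=x_1+\dots+x_p$ is $\sum\alpha(x_i)$. It remains to show that this sum is nonzero.

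Regard the $x_i$ as vectors in $V^\vee$. The section $x\mapsto x\wedge\alpha(x)$ of $\wedge^{j+1}V^\vee\otimes L$ is given by a nonzero linear map $\Phi\colon V^\vee\to\wedge^{j+1}V^\vee$. We have
$$
\pm\, x_1\wedge\dots\wedge x_p\wedge\sum_i\alpha(x_i)=\sum_i(-1)^i\,\Phi(x_i)\wedge x_1\wedge\dots\wedge\widehat{x_i}\wedge\dots\wedge x_p .
$$
The right side is a multilinear function $\widetilde\Phi$ of the $x_i$. Since $C$ spans $V^\vee$, it is enough to show that $\widetilde\Phi\neq0$. The assignment $\Phi\mapsto\widetilde\Phi$ is $GL(V)$-equivariant, and its source is a sum of two nonisomorphic irreducible representations. It is nonzero on the first, which consists of the maps $x\mapsto x\wedge\beta$. For the second, take a basis $e_0,\dots,e_r$ of $V^\vee$ and $\Phi=e_0^*\otimes e_1\wedge\dots\wedge e_{j+1}$. Then $\widetilde\Phi(e_0,e_{j+2},\dots,e_r)\neq0$. So the assignment is injective, and Claim 4 follows.

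\smallskip
By Claims 1 and 2, the kernel in Claim 3 maps onto the kernel in Claim 4. Hence $h^0(\wedge^jM_L^\vee)\leq\dim\wedge^{p+1}V$. Since $\wedge^jM_L^\vee\cong\wedge^pM_L\otimes L$, this means that $K_{p,1}(C;L)=0$.

Consequently, if $K_{p,1}(C;L)\neq0$, then some $R^1_\ell$ with $\ell\leq p+1$ has a component $Y$ of dimension at least $\ell-j$. Let $\Gamma\subseteq\Pic^\ell(C)$ be its image. The fiber of $Y$ over a general $A\in\Gamma$ is $|A|\times|K-L+A|$. By Riemann--Roch,
$$
\dim\Gamma+r(A)+r(L-A)-1=\dim Y+r-\ell\geq p .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $K_{r-j,1}(C;L)\neq0$ with $j\leq k-1$. Choose $\ell$, $Y$ and $\Gamma$ as above, with $\ell$ minimal. For a general $(D,G)\in Y$ put
$$
w=\dim\Gamma,\quad s=r(D)\geq1,\quad s'=r(G),\qquad\text{so that}\quad y:=\dim Y=w+s+s'\geq\ell-j .
$$
The divisors $D$ and $G$ are disjoint. Indeed, a common part of degree $t>0$ would be fixed in $|D|$ and in $|G|$. Removing it would give a family of dimension at least $\ell-t-j$ in $R^1_{\ell-t}$, against the minimality of $\ell$.

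\smallskip
(1) By \cite{FHL84}, if $\dim W^1_n\geq2$ on a curve, then $W^1_{n-1}$ is nonempty of dimension at least $\dim W^1_n-2$. Consider, on any curve $C'$, an irreducible $y$-dimensional family of pairs of effective divisors of degrees at most $n$. Assume that the class of their difference is constant and that the first divisor moves. Let $b\geq1$ be the larger of the two general dimensions of their linear systems, and let $w'$ be the dimension of the family of classes. Then $y\leq w'+2b$ and $\dim W^1_{n-b+1}(C')\geq w'$. Therefore
\begin{equation}\label{eq:FHL}
\gon(C')\leq n-b+1-\lfloor w'/2\rfloor\leq n-(y-3)/2 .
\end{equation}
For $C'=C$ this gives $k-j\leq(y+3)/2$. We may thus assume that $y\geq4$, and also that $j\leq k-4$.

Put $N=\sO_C(D+G)=K-L+2D$. Lemma \ref{lem:half}(1) gives $r(N)\geq y$, and Lemma \ref{lem:level} gives $\deg N<4k$. If $|N|$ is birationally very ample for a general point of $Y$, then \eqref{eq:cast} yields $y\leq1+8k^2/g$, and so $k-j\leq2+4k^2/g$.

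Otherwise $|N|$ factors through a cover $\varphi\colon C\to C'$ of degree $e\geq2$, where $C'$ is the normalization of the image. The curve $C'$ is not rational, since that would force $\deg N\geq ky\geq4k$. The function field of $C$ has only countably many subfields of positive genus, so one $\varphi$ works on a dense subset of $Y$. Let $f_v$, for $v\in Y$, be the rational section of $K-L$ with divisor $G-D$. Its logarithmic derivatives along $Y$ lie in $H^0(N)\subseteq\nC(C')$ on that dense subset, and hence lie in $\nC(C')$ for all general $v$. So $f_v/f_{v'}\in\nC(C')$.

The parts of $D$ and $G$ that vary with $v$ are therefore pulled back from a $y$-dimensional family on $C'$, to which \eqref{eq:FHL} applies with $n\leq\ell/e$. We conclude that
$$
k\leq e\gon(C')\leq\ell-(y-3)\leq j+3 .
$$

\smallskip
(2) By \eqref{eq:two} we have $w+s\leq\ell/2$ and $w+s'\leq(\ell-m)/2$. Hence $\Cliff(D)$ and $\Cliff(G)$ are at most $2j-m$. Since $\ell\leq g-1-j+m$, both $\ell-s+1$ and $\ell-m-s'+1$ are at most $(g+1+j)/2\leq g-k+2$.

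Subtracting $s-1$ variable points shows that $\dim W^1_{\ell-s+1}(C)\geq\min\{g,w+s-1\}$. So linear growth gives $w+2s\leq\ell-k+2$. If $s'\geq1$, it likewise gives $w+2s'\leq\ell-m-k+2$. Then $j\geq\ell-y\geq k-2+m/2>k-1$, which is impossible. So $s'=0$ and $j\geq\ell-w-s\geq k-2+s$. We conclude that
\begin{equation}\label{eq:pencils}
j=k-1,\qquad s=1,\qquad s'=0,\qquad\ell=k+w,\qquad w\leq c:=k-m=2g+k-2-d .
\end{equation}
The last inequality comes from $\Cliff(D)\leq2j-m$. This proves the vanishing in (2).

For $A\in W^1_k(C)$, the bundles $K+A-G$ with $G\in C_c$ violate \eqref{eq:GC}, by \eqref{eq:GL}. They form a family of dimension $c$. For the upper bound, fix $w\leq c$ and consider the map $(A,G)\mapsto K+A-G$ on the set of pairs in $W^1_{k+w}(C)\times C_{c+w}$ with $h^0(G)=1$. By \eqref{eq:pencils}, it suffices to bound the image $\Lambda$ of an irreducible family on which this map has fibers of dimension at least $w$.

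Let $\Gamma'\subseteq W^1_{k+w}(C)$ be the projection of that family. Since $\dim\Gamma'\leq w$, a general fiber is dense in $\Gamma'$, and $\dim\Gamma'=w$. Thus for a general $A\in\Gamma'$, the divisor $G$ moves in a family of dimension $\dim\Lambda$. For general such $G$, the space $T_A\Gamma'$ lies in the tangent space of $W_{c+w}(C)$ at $G$. The latter is the $(c+w)$-dimensional span of $G$ in $H^0(K)^\vee$. If $\dim\Lambda>c$, then $G$ can be chosen to contain $c+1$ general points. These are independent modulo $T_A\Gamma'$, a contradiction.

\smallskip
(3) Let a general $A\in\Gamma$ have $t$ base points. The moving parts form a family of dimension at least $w-t$ of base point free pencils of degree $k+w-t$. So $t=w$, and $\Gamma=A_0+W_w(C)$ for some $A_0\in W^1_k(C)$. Then $K-L+A_0+T$ is effective for a general $T\in C_w$. Its degree is $c+w<g$, so $K-L+A_0$ is effective, that is, $h^1(L-A_0)\neq0$. The converse follows from \eqref{eq:GL}.
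\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
Let $X$ be an elliptic curve, and let $H\neq H'$ be line bundles of degree $3$ on $X$. A smooth member of $|H'\boxtimes\sO_{\nP^1}(3)|$ is a triple cover $\varphi\colon C\to X$ of genus $7$, with $\varphi_*\sO_C=\sO_X\oplus(-H')^{\oplus2}$. So $h^0(\varphi^*H)=3$. Replace $\varphi$ by a general member of its $12$-dimensional family of deformations over $X$. Then $B=\varphi^*H$ is base point free and $W=H^0(B)$ still has dimension $3$.

We check that $\gon(C)=5$. A map $C\to\nP^1$ of degree $e\leq4$ cannot factor through $\varphi$. Together with $\varphi$ it therefore maps $C$ birationally into $X\times\nP^1$. Taking $PGL_2$ into account, the images would form a family of dimension at least $15$. But the dimension of such a family is at most $h^0$ of the normal sheaf modulo torsion of its general member \cite[Section 3.B]{HM98}. This is a line bundle of degree at most $12+2e\leq20$, so it has at most $14$ sections.

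Put $\eta=K-B$ and $L=K+\eta$. Then $\deg\eta=3$ and $H^0(\eta)=0$. If $\deg A=5$ and $h^1(L-A)\neq0$, then $A=\eta+G$ with $G\in C_2$, and $h^0(A)=h^0(B-G)-1\leq1$. This proves the last assertion.

Let $M$ be the kernel of the surjection $H^0(K)\otimes\sO\to E_{4,K}$ on $C_4$. It has rank $3$. By Green's duality \cite[Theorem 2.c.6]{Gr84} and \cite[Lemma 1.1]{EL15},
$$
K_{4,1}(C;L)^\vee=H^1(C_4,M\otimes N_{4,L})=H^1(C_4,\wedge^2M^\vee\otimes S_{4,\eta}).
$$
The complex $\mathbf R=R\pr_{1*}\sO(D_{4,1})$ has cohomology sheaves $\sO$ and $M^\vee$. So there is a triangle $\mathbf R\to S^2\mathbf R\to\wedge^2M^\vee[-2]$. Applying \eqref{eq:kunneth} to both projections of $C_4\times C_b$ gives
$$
R\Gamma(C_4,S^b\mathbf R\otimes S_{4,\eta})=R\Gamma\big(C_b,S^4[E_{b,B}^\vee\to W^\vee\otimes\sO]\big),
$$
where the two-term complex is in degrees $0$ and $1$. For $b=1$ this complex is a bundle of rank $2$ in degree $1$, so its fourth symmetric power vanishes. Taking $b=2$ and dualizing, we obtain
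$$
K_{4,1}(C;L)=H^{-1}\big(P_2(B),\sK(4)\otimes\pi^*N_{2,K}\big).
$$

Here $\sK$ is the Koszul complex of three sections on a threefold. Their zero locus is the curve $Y$ parametrized birationally by $C$ through $x\mapsto\varphi^*\varphi(x)-x\in C_2$. Hence $\sK$ has cohomology only in degrees $-1$ and $0$, and the sheaf in degree $-1$ contains $\mathscr Ext^2(\sO_Y,\sO(-3))$. The canonical bundle of $P_2(B)$ is $\pi^*(N_{2,K}\otimes N_{2,B})\otimes\sO(-2)$. Pulling back to the normalization $C$ of $Y$, we find
$$
K_{4,1}(C;L)\supseteq H^0\big(C,K\otimes N_{2,B}^{-1}\otimes\sO(3)\big).
$$

On $C$, the bundle $E_{2,B}$ is the quotient of $\varphi^*\varphi_*B$, which has degree $9$, by $B$ minus the ramification divisor, which has degree $-3$. So $N_{2,B}$ has degree $12$. The image of $W$ in $E_{2,B}$ is the subbundle $\varphi^*H$ of degree $9$, and the quotient $\sO(1)$ has degree $3$. The line bundle above therefore has degree $12-12+9=9$ on a curve of genus $7$, and it has at least $3$ sections.
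\end{proof}

\end{document}
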